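\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Graph Stirling numbers beyond words in the Weyl algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An operator $W$ that is homogeneous in $x$ and $D=d/dx$ has a normal order
$$
W=x^e\sum_{k=0}^n S_W(k)x^kD^k.
$$
Engbers, Galvin and Hilyard proved that if $W$ is a word then the numbers $S_W(k)$ count, up to a shift of index, the partitions of a graph into independent sets.

We extend this interpretation to every $W$ with integer coefficients and leading coefficient $1$: the normal order of $Wx^c$ counts partitions of a graph for all large $c$. No other non-zero homogeneous operator has this property. We also locate the threshold for $c$. It is governed by the de Bruijn--Newman constant of a polynomial attached to $W$, with an error term whose exponents cannot in general be lowered.

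The same construction shows that every monic integer polynomial is, after a translation and up to a falling factorial, a chromatic polynomial. It also shows that every graph is an induced subgraph of a graph whose chromatic roots are all integers, which answers a question of Dmitriev.
\end{abstract}

\section{Introduction}

For a graph $G$, the {\em graph Stirling number} ${G\brace k}$ counts the partitions of the vertex set of $G$ into $k$ non-empty independent sets. When $G$ has $n$ vertices and no edges this is the ordinary Stirling number ${n\brace k}$, which appears in the classical identity
$$
(xD)^n=\sum_{k}{n\brace k}x^kD^k .
$$
Here $D$ is differentiation with respect to $x$. More generally, any linear combination $W$ of words in $x$ and $D$, all with the same excess $e$ of $x$'s over $D$'s, has a unique {\em normal order}
\begin{equation}\label{eq-normal}
W=x^e\sum_{k=0}^n S_W(k)x^kD^k .
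\end{equation}
(We let operators act on functions of $x>0$, so negative powers of $x$ are allowed.) Engbers, Galvin and Hilyard \cite[Theorem 2.3 and Corollary 2.5]{EGH} proved that for each single word $w$ there are a quasi-threshold graph $G$ and an integer $b\geq0$ with
\begin{equation}\label{eq-EGH}
S_w(k)={G\brace k+b}\qquad\mbox{for all $k$.}
\end{equation}

An earlier interpretation of $S_w(k)$, by rook placements on a Ferrers board, is due to Navon \cite{Navon} and was developed by Varvak \cite{Varvak}. Goldman, Joichi and White \cite{GJW} connected rook numbers with graph partitions, and Codara, D'Antona and Hell \cite{CDH} found (\ref{eq-EGH}) independently for the words $(x^sD^s)^n$. Subsequently Galvin \cite{Galvin} applied (\ref{eq-EGH}) to asymptotic normality. Eu, Fu, Liang and Wong \cite{EFLW} and Gonzales \cite{Gonzales} obtained versions of it for Stirling numbers of the first kind and Lah numbers, with $q$-analogs. In all of these interpretations the operator is a word. This is a severe restriction, since the graphs that arise have only integer chromatic roots.

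To go beyond words one must construct graphs whose chromatic polynomial is prescribed, apart from a translation and a falling factorial. Cameron and Morgan \cite{CM} did this for irreducible quadratics and Bohn \cite{Bohn} for cubics, and Delbourgo and Morgan \cite{DM} treated individual quartics. Their aim was the conjecture that every algebraic integer has an integer translate that is a chromatic root. Qin and Zhang \cite{QZ} have recently proved this conjecture, and have in fact characterized the chromatic roots. Their construction prescribes one irreducible factor of the chromatic polynomial. The other factors need not be linear, so it does not prescribe the graph Stirling numbers.

In this paper we determine which operators satisfy (\ref{eq-EGH}) after multiplication by a power of $x$, and we estimate sharply the power that is needed. Section \ref{sec-statements} contains the statements. Sections \ref{sec-expand} to \ref{sec-build} develop the construction, and Sections \ref{sec-suff} and \ref{sec-nec} prove the two halves of the main theorem.

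\section{Statement of results}\label{sec-statements}

Throughout, constants implied by $O(\cdot)$ depend only on $n$. We write $[n]=\{1,\ldots,n\}$ and $z^{\underline k}=z(z-1)\cdots(z-k+1)$.

\subsection{Operators that count partitions}

\begin{defn}
The operator $W$ in (\ref{eq-normal}) is {\em monic of order $n$} if all $S_W(k)$ are integers and $S_W(n)=1$. A graph $G$ {\em represents} $W$ if for some $b\geq0$ we have $S_W(k)={G\brace k+b}$ for all integers $k$, where $S_W(k)=0$ for $k<0$ and for $k>n$. We call $W$ {\em graphic} if some graph represents it.
\end{defn}

Every graphic operator is monic. Every word is monic, and remains so if we add any integer combination of shorter words with the same excess. To $W$ we attach its {\em symbol} and its {\em Stirling polynomial},
$$
p_W(z)=\sum_k S_W(k)z^{\underline k},\qquad \sigma_W(y)=\sum_kS_W(k)y^k .
$$
Thus $W$ sends $x^z$ to $p_W(z)x^{z+e}$, and $W$ is monic exactly when $p_W$ is a monic integer polynomial. Every such polynomial $f$ is a symbol, namely that of $f(xD)$, whereas the symbol of a word has only integer zeros. The chromatic polynomial of $G$ is $\chi_G(q)=\sum_k{G\brace k}q^{\underline k}$, so $G$ represents $W$ exactly when, for some $b \geq 0$,
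\begin{equation}\label{eq-rep}
\chi_G(q)=q^{\underline b}\,p_W(q-b).
\end{equation}

Our criterion involves three parameters of the symbol. Write $\partial$ for differentiation of a polynomial, and $E_t=\exp(-t\partial^2/2)$ for the backward heat operator.

\begin{defn}
For $W$ monic of order $n\geq1$, let $-\mu$ be the mean of the zeros of $p_W$, and let $\Delta$ be the largest distance between two of them. Let $\Lambda$ be the least $t\geq0$ for which $E_tp_W$ has only real zeros. Put $\Theta=\Lambda^{2/3}+\Delta+1$.
\end{defn}

The number $\Lambda$ is the polynomial version of the de Bruijn--Newman constant \cite{deBruijn,Newman}. It vanishes when $p_W$ has only real zeros, and it is at most the square of the largest imaginary part of a zero (see Section \ref{sec-suff}). Note also that $S_W(n-1)=n\mu+\binom n2$. A {\em biclique} is the complement of a bipartite graph.

\begin{thm}\label{thm-main}
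For each $n\geq1$ there is a constant $C$ such that the following hold for every monic operator $W$ of order $n$.
\begin{enumerate}
\item If $\mu\geq\Lambda+C\Theta$, then $W$ is represented by a biclique, and so is $Ww$ for every word $w$.
\item If $W$ is graphic, then $\mu\geq\Lambda-C\Theta$ and $\Lambda+\Delta\leq C(\mu+n)$.
\end{enumerate}
\end{thm}

The conclusion of part 1 also holds for $W=1$ (Claim \ref{claim-words}). That case is (\ref{eq-EGH}), with a biclique in place of the quasi-threshold graph. In general quasi-threshold graphs cannot suffice, because their chromatic roots are integers.

The symbol of $Wx^c$ is $p_W(z+c)$. So multiplying by $x^c$ adds $c$ to $\mu$ and leaves $\Lambda$ and $\Delta$ unchanged, and we obtain the following.

\begin{cor}\label{cor-pad}
Let $W$ be monic of order $n\geq1$ and let $c$ be an integer. Then $Wx^c$ is graphic if $c\geq\Lambda-\mu+C\Theta$, and is not graphic if $c<\Lambda-\mu-C\Theta$. In particular, a non-zero operator of the form (\ref{eq-normal}) becomes graphic on multiplication by some power of $x$ if and only if it is monic.
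\end{cor}

For example, let $W=(xD)^2+t$ with $t$ a positive integer, so that $\mu=0$, $\Lambda=t$ and $\Delta=2\sqrt t$. Then
$$
Wx^c=x^c\left(x^2D^2+(2c+1)xD+c^2+t\right).
$$
For $c\geq t$, take a bipartite graph with two vertices on one side, of degrees $c$ and $c+1$ and with $c-t$ common neighbors. It has $2c+1$ edges and $c^2+t$ matchings of size two, so its complement represents $Wx^c$.

The next result measures how far we have moved beyond words.

\begin{cor}\label{cor-count}
Fix $n\geq2$ and let $m$ be large. The number of sequences $(S_W(k))_k$ with $W$ graphic of order $n$ and $S_W(n-1)=m$ lies between two positive constant multiples of $m^{\binom{n+1}{2}-1}$. Only $O(m^{n-1})$ of these sequences come from words.
\end{cor}

Theorem \ref{thm-main} is proved in Sections \ref{sec-suff} and \ref{sec-nec}, and Corollary \ref{cor-count} in Section \ref{sec-nec}.

\subsection{The width of the threshold}

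Theorem \ref{thm-main} does not decide what happens when $\mu$ is within $C\Theta$ of $\Lambda$, and we have no exact criterion there. However, the window cannot be made narrower in general.

\begin{thm}\label{thm-sharp}
\begin{enumerate}
\item There are graphic operators of order $3$ with $\Lambda\to\infty$, $\Delta=O(\Lambda^{1/2})$ and $\Lambda-\mu\sim(\Lambda/2)^{2/3}$.
\item There are non-graphic monic operators of order $3$ with $\Lambda\to\infty$, $\Delta=O(\Lambda^{1/2})$ and $\mu-\Lambda\sim\Lambda^{2/3}/2$.
\item For all large integers $d$, the operator $x^2D^2+4dxD+3d^2$ is graphic, but $x^2D^2+4dxD+3d^2+1$ is not. The latter has $\Lambda=0$ and $\mu>\Delta\sim2d$.
\end{enumerate}
\end{thm}

So the exponent $2/3$ is needed in both parts of Theorem \ref{thm-main}, and the term $\Delta$ is needed in part 1. The third example also shows that $W$ need not be graphic when $\sigma_W$ has negative real zeros that are far apart and of comparable size. The proof is in Section \ref{sec-nec}.

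\subsection{Prescribing rook numbers}

A {\em board} with $n$ rows is a set $B\subseteq[n]\times[b]$ for some $b$. Let $r_k(B)$ count the placements of $k$ non-attacking rooks on $B$, and put $R_B(y)=\sum_kr_k(B)y^{n-k}$. The zeros of $R_B$ are real and non-positive \cite{HL,Nijenhuis}. Theorem \ref{thm-main} rests on a partial converse to this fact.

\begin{defn}
A polynomial of degree $n\geq2$ is {\em $C$-spread} if it has distinct real zeros $-\rho_1>\cdots>-\rho_n$ satisfying
$$
\rho_1\geq C(\rho_n-\rho_1)\qquad\mbox{and}\qquad(\rho_{i+1}-\rho_i)^2\geq C(\rho_n-\rho_1)\quad(1\leq i<n).
$$
\end{defn}

\begin{thm}\label{thm-rook}
For each $n\geq2$ there is a constant $C_0$ such that every monic $C_0$-spread integer polynomial of degree $n$ equals $R_B$ for some board $B$ with $n$ rows.
\end{thm}

The proof is in Section \ref{sec-build}. The biclique in Theorem \ref{thm-main} comes from such a board, so Navon's rook interpretation extends to the same operators.

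\subsection{The graphs that represent a word}

Two families of graphs representing words are given in \cite{EGH}, and both consist of chordal graphs. Our construction shows that no induced subgraph is forbidden.

\begin{thm}\label{thm-universal}
For each $n\geq2$ there is a constant $C_0$ with the following property. If $W$ is monic of order $n$, its symbol is $C_0$-spread, and $F$ is any graph on at most $n/2$ vertices, then $W$ is represented by a graph containing $F$ as an induced subgraph.
\end{thm}

This too is proved in Section \ref{sec-build}. The word $(x^rD)^nx^c$ has symbol $\prod_{i=0}^{n-1}(z+c+i(r-1))$, which is $C_0$-spread when $r-1\geq C_0n$ and $c\geq C_0nr$. So (\ref{eq-rep}) gives the following.

\begin{cor}\label{cor-Dmitriev}
Every graph is an induced subgraph of a graph whose chromatic roots are all integers.
\end{cor}

Dmitriev \cite{Dmitriev} asked in 1980 whether a graph with only integer chromatic roots can contain a chordless cycle of any given length. Dong, Teo, Koh and Hendy \cite{DTKH} settled small lengths, and Hern\'andez and Luca \cite{HernandezLuca} obtained a few more from solutions of the Prouhet--Tarry--Escott problem. Corollary \ref{cor-Dmitriev} gives all lengths.

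\subsection{Prescribing a chromatic polynomial}

Apply Corollary \ref{cor-pad} to $f(xD)$, and note that adding a dominating vertex to $G$ increases $b$ by one in (\ref{eq-rep}). This gives the next statement.

\begin{cor}\label{cor-chrom}
For every monic $f\in\mathbb Z[q]$ there are integers $b,N\geq0$ and a biclique $G$ with $\chi_G(q)=q^{\underline b}f(q-N)$. Hence every finite Galois extension of $\mathbb Q$ is the splitting field of a chromatic polynomial.
\end{cor}

That $f(q-N)$ {\em divides} some chromatic polynomial follows from \cite{QZ}. What is new is that the cofactor can be a falling factorial, and that bicliques suffice, as was hoped in \cite{Bohn,CM}. In particular the Galois groups of chromatic polynomials are exactly the finite Galois groups over $\mathbb Q$. This includes the cyclic groups of odd order greater than $5$, a case listed as open in \cite{CZ}.

\section{Expanding over set partitions}\label{sec-expand}

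Suppose that each non-empty subset $S$ of a finite set $V$ has a {\em weight} $\psi_S$, a polynomial in one variable. The {\em expansion} of these weights on $U\subseteq V$ is
$$
Z_U=\sum_{\pi}\prod_{S\in\pi}\psi_S,
$$
where $\pi$ runs over the set partitions of $U$, and $Z_\emptyset=1$. For $v\in U$ we have $Z_U=\sum_{v\in S\subseteq U}\psi_SZ_{U\setminus S}$. In subscripts we write $v$ for $\{v\}$.

For a graph $H$ on $V$, let $\kappa_S$ be the sum of $(-1)^{|A|}$ over the edge sets $A$ of connected spanning subgraphs of $H[S]$. So $\kappa_v=1$, and on a pair $\kappa$ is $-1$ or $0$ according as the pair is an edge or not. In general $\kappa_S$ is the linear coefficient of $\chi_{H[S]}$, which is non-zero when $H[S]$ is connected \cite{Whitney}.

For a board $B\subseteq V\times[b]$, let $\ell_S$ be the number of columns having a cell in every row of $S$. The number of columns whose cells lie in exactly the rows of a non-empty set $T$ is
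\begin{equation}\label{eq-columns}
N_T=\sum_{S\supseteq T}(-1)^{|S\setminus T|}\ell_S .
\end{equation}
Conversely, integers $\ell_S$ come from a board whenever all these $N_T$ are non-negative. Let $G(H,B)$ be the graph consisting of $H$, a disjoint clique on $[b]$, and the edges $vj$ with $(v,j)\notin B$. The following expansions are standard. The first appears for bicliques in \cite{CM}.

\begin{claim}\label{claim-expand}
\begin{enumerate}
\item We have $\chi_{G(H,B)}(q)=q^{\underline b}Z_V(q-b)$ for the weights $\psi_S(z)=\kappa_S(z+\ell_S)$.
\item If $H$ is complete, then $R_B=Z_V$ for the weights $\psi_v(y)=y+\ell_v$ and $\psi_S=\kappa_S\ell_S$ $(|S|\geq2)$.
\item If $H$ is complete and $W$ has order $|V|$, then the biclique $G(H,B)$ represents $W$ if and only if $R_B=\sigma_W$.
\end{enumerate}
\end{claim}

\begin{proof}
By inclusion-exclusion over the edges, the number of proper colorings of $H[U]$ from lists $L_v$ is $\sum_\pi\prod_{S\in\pi}\kappa_S|\bigcap_{v\in S}L_v|$. For part 1, color the clique first. Then $z=q-b$ colors are available to every vertex of $H$, and $\ell_S$ further colors are available to all of $S$. For part 2, take the rows of $B$ as lists. The colorings of $H[U]$ are then the rook placements occupying exactly the rows in $U$. Multiply by $y^{|V\setminus U|}$ and sum over $U$. For part 3, the non-empty independent sets of $G(H,B)$ are its vertices and the cells of $B$, so ${G(H,B)\brace |V|+b-k}=r_k(B)$.
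\end{proof}

\begin{claim}\label{claim-words}
If $\sigma_W=R_B$ for some board $B$, then for every word $w$ we have $\sigma_{Ww}=R_{B'}$ for some board $B'$.
\end{claim}

\begin{proof}
We have $\sigma_{WD}=y\sigma_W$, and $D^kx=xD^k+kD^{k-1}$ gives $\sigma_{Wx}=\sigma_W+\sigma_W'$. Adding an empty row to $B$ turns $R_B$ into $yR_B$, and adding a full column turns it into $R_B+R_B'$.
\end{proof}

For $W=1$ and the board with no rows, this is Navon's construction.

\section{Expansions with a prescribed value}\label{sec-prescribe}

In this section $n\geq2$, $V=[n]$ and $V'=[n-1]$. We fix a graph $H$ on $V$ that is {\em admissible}, meaning that $n$ is adjacent to all other vertices and that distinct $u,v$ are adjacent whenever $u+v\leq n-1$. We also fix $\varepsilon\in\{0,1\}$. A real vector $\xi=(\xi_S)_{\emptyset\neq S\subseteq V}$ determines weights
$$
\psi_v=s+\xi_v,\qquad\psi_S=\kappa_S(\varepsilon s+\xi_S)\quad(|S|\geq2).
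$$
Each $Z_U$ is then a monic polynomial in $s$ of degree $|U|$.

\begin{lemma}\label{lem-prescribe}
There is a constant $K=K(n)\geq1$ with the following property. Let $g=\prod_{v\in V}(s+\rho_v)$ have integer coefficients, where the $\rho_v$ lie in $[0,L]$ and differ pairwise by at least $\delta>0$. Suppose that $L\leq\lambda\leq\delta^2/K$. Let $a_S$ be real numbers with $|a_S|\leq2^n$ and $a_v=0$. Then there is an integer vector $\xi$ such that $Z_V=g$ and $|\xi_S-\lambda a_S|\leq KL$ for all $S$.
\end{lemma}

We first solve $Z_V=g$ modulo an integer, then over the reals, and then round the real solution one degree at a time.

\subsection{A solution modulo $M$}

\begin{claim}\label{claim-mod}
For every $M\geq1$ and every monic $g\in\mathbb Z[s]$ of degree $n$, some integer vector $\xi$ satisfies $Z_V\equiv g\pmod M$.
\end{claim}

\begin{proof}
We have
$$
Z_V=Y+\xi_nZ_{V'}-\sum_{v\in V'}\xi_{\{v,n\}}Z_{V'-v},
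$$
where $Y$ is monic of degree $n$, and none of $Y$, $Z_{V'}$, $Z_{V'-v}$ depends on $\xi_n$ or the $\xi_{\{u,n\}}$. Put $N=n-1$. Let $J$ be the determinant of the $N$ by $N$ matrix whose $(v,j)$ entry is the coefficient of $s^{N-1-j}$ in $Z_{V'-v}$, for $v\in V'$ and $0\leq j<N$. If $J$ is coprime to $M$, then $Z_{V'}$ and the $Z_{V'-v}$ span the polynomials of degree less than $n$ modulo $M$, and we are done. By the Chinese remainder theorem it is enough to find, for each prime, an integer vector at which $J$ is not divisible by that prime.

Let $\mathcal E$ be the family of sets $\{u,v\}$ with $1\leq u\leq v$ and $u+v\leq N$, singletons included. Each member has $\kappa_S=\pm1$. Set $\xi_S=0$ for $S\notin\mathcal E$, and give the variable $\xi_S$ degree $|S|$. The $(v,j)$ entry has degree at most $j$. Its part of degree $j$ is the sum of $\prod_{S\in\mathcal F}\kappa_S\xi_S$ over the families $\mathcal F\subseteq\mathcal E$ of disjoint sets that cover exactly $j$ vertices and avoid $v$. So $J$ has degree at most $\binom N2$, which is also the degree of $\prod_{S\in\mathcal E}\xi_S$.

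We show that this monomial has coefficient $\pm1$ in $J$. Each contribution to it comes from a splitting of $\mathcal E$ into families $\mathcal F_0,\ldots,\mathcal F_{N-1}$ and an ordering $v_0,\ldots,v_{N-1}$ of $V'$, where $\mathcal F_j$ consists of disjoint sets that cover $j$ vertices and avoid $v_j$. No member of $\mathcal E$ contains $N$, so $\mathcal F_{N-1}$ covers $[N-1]$ and $v_{N-1}=N$. In $\mathcal F_{N-1}$ the vertex $N-1$ must be paired with $1$, then $N-2$ with $2$, and so on. Thus $\mathcal F_{N-1}$ consists of the sets with $u+v=N$. Removing these leaves the same problem for $N-1$, so by induction there is exactly one contribution.

By the degree bound, no other monomial of $J$ involves every variable. As in the Combinatorial Nullstellensatz \cite{Alon}, it follows that
$$
\sum_{\xi\in\{0,1\}^{\mathcal E}}(-1)^{\sum_S\xi_S}J(\xi)=\pm1 .
$$
Hence no prime divides all of these values of $J$.
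\end{proof}

\subsection{Norms adapted to the zeros}

We now assume the hypotheses of Lemma \ref{lem-prescribe}, with $K$ large. Implied constants do not depend on $K$. Since $\delta\leq L\leq\lambda\leq\delta^2/K$, we have $\delta,\lambda\geq K$ and $\sqrt\lambda/\delta\leq K^{-1/2}$.

Put $\Pi_U=\prod_{v\in U}(s+\rho_v)$. Let $X$ be $V$ or $V'$, and let $0\leq d<|X|$. By Lagrange interpolation, the $\Pi_U$ with $U\subseteq X$ and $|U|=d$ span the real polynomials of degree at most $d$. On that space define the norm
$$
\|f\|_{X,d}=\min\Big\{\sum_U|c_U| ~:~ f=\sum_{U\subseteq X,\,|U|=d}c_U\Pi_U\Big\}.
$$
Call $\xi$ {\em tame} if $|\xi_v-\rho_v|\leq2\sqrt\lambda$ for all $v$, and $|\xi_S|\leq2^{n+1}\lambda$ whenever $|S|\geq2$.

\begin{claim}\label{claim-norm}
\begin{enumerate}
\item If $d\geq1$ and $\deg f<d$, then $\|f\|_{V',d-1}\leq nL\|f\|_{X,d}$.
\item If $\xi$ is tame, $U\subseteq X$ and $|U|=d$, then $\|Z_U-\Pi_U\|_{X,d}\leq1/2$.
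\item If $\xi$ is tame and $\deg f\leq d$, then $f=\sum_{U\subseteq X,\,|U|=d}c_UZ_U$ with $\sum|c_U|\leq2\|f\|_{X,d}$.
\end{enumerate}
\end{claim}

\begin{proof}
For distinct $u,v\notin U$ we have
\begin{equation}\label{eq-exchange}
\Pi_{U+u}-\Pi_{U+v}=(\rho_u-\rho_v)\Pi_U .
\end{equation}
For part 1, fix $U_0\subseteq V'$ of size $d$. Any $d$-subset $U$ of $X$ can be turned into $U_0$ by at most $d$ exchanges of one element, the first of which removes $n$ if it is present. So (\ref{eq-exchange}) gives $\|\Pi_U-\Pi_{U_0}\|_{V',d-1}\leq nL$. If $f=\sum c_U\Pi_U$ has degree less than $d$, then $\sum c_U=0$. Hence $f=\sum c_U(\Pi_U-\Pi_{U_0})$, and part 1 follows.

For part 2, let $j+1<|X|$ and $\deg f\leq j$. From (\ref{eq-exchange}) and the identity $s\Pi_U=\Pi_{U+v}-\rho_v\Pi_U$ we get
$$
\|f\|_{X,j+1}\leq\frac2\delta\|f\|_{X,j},\qquad\|sf\|_{X,j+1}\leq\frac{3L}\delta\|f\|_{X,j}.
$$
So multiplying by $\xi_v-\rho_v$, while raising the index of the norm by $1$, costs a factor $O(\sqrt\lambda/\delta)$. Multiplying by $\psi_S$ with $|S|\geq2$, while raising the index by $|S|$, costs a factor $O(\lambda/\delta^2)$. Now write $\psi_v=(s+\rho_v)+(\xi_v-\rho_v)$ and expand $Z_U-\Pi_U$. There are $O(1)$ terms. Each is some $\Pi_{U'}$ times a non-empty product of factors of these two kinds, whose index sets partition $U\setminus U'$. So the norm is $O(K^{-1/2})$.

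For part 3, take an optimal representation of $f$ and replace each $\Pi_U$ by $Z_U$. By part 2 the error has at most half the norm of $f$. Repeat with the error, and sum the resulting geometric series.
\end{proof}

\subsection{Rounding a real solution}

\begin{proof} (Lemma \ref{lem-prescribe})
The integers $\kappa_S$ with $n\in S$ are non-zero. Let $M=O(1)$ be a positive common multiple of them, and let $\xi^0$ be given by Claim \ref{claim-mod}. For $|S|\geq2$ choose an integer $\xi_S\equiv\xi_S^0\pmod M$ within $M$ of $\lambda a_S$.

We first find real values of the $\xi_v$ for which $Z_V=g$. Write $\xi_v=\rho_v+\theta_v$, with $\theta$ in the cube $[-\sqrt\lambda,\sqrt\lambda]^n$, and put
$$
\phi_v(\theta)=\frac{Z_V(-\rho_v)}{\prod_{u\neq v}(\rho_u-\rho_v)} .
$$
In each term of $Z_V$, distribute the denominator among the blocks. The block $\{v\}$ contributes $\theta_v$, and any larger block containing $v$ contributes $O(\lambda/\delta)$. A singleton other than $\{v\}$ contributes $1+O(\sqrt\lambda/\delta)$, and a larger block avoiding $v$ contributes $O(\lambda/\delta^2)$. Therefore $\phi_v(\theta)=\theta_v+O(\lambda/\delta)$. Since $\lambda/\delta\leq\sqrt{\lambda/K}$, the map $\theta\mapsto\theta-\phi(\theta)$ sends the cube into itself. At a fixed point, which exists by Brouwer's theorem, the monic polynomial $Z_V$ vanishes at every $-\rho_v$ and so equals $g$.

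Next, for each $v<n$, move $\xi_v$ by at most $M$ to an integer congruent to $\xi_v^0$ modulo $M$. Move $\xi_n$ so that $\sum_v\xi_v$ is unchanged. The coefficient of $s^{n-1}$ in $Z_V$ is $\sum_v\xi_v-\varepsilon|E(H)|$, and it still agrees with that of $g$. Comparison with $\xi^0$ shows that $\xi_n$ is an integer congruent to $\xi_n^0$. So the residual $f=g-Z_V$ has degree at most $n-2$, and its coefficients are multiples of $M$.

Make these moves one at a time. The vector stays tame, because $nM\leq\sqrt\lambda$, and each move changes $Z_V$ by an $O(1)$ multiple of the current $Z_{V-v}$. Parts 2 and 1 of Claim \ref{claim-norm} now give $\|f\|_{V,n-1}=O(1)$ and $\|f\|_{V',n-2}=O(L)$.

From here on we change only coordinates $\xi_S$ with $n\in S$ and $|S|\geq2$. The polynomials $Z_U$ with $U\subseteq V'$ are therefore fixed, and Claim \ref{claim-norm} continues to apply to them. Since $Z_V=\sum_{U\subseteq V'}\psi_{V\setminus U}Z_U$, adding $c/\kappa_{V\setminus U}$ to $\xi_{V\setminus U}$ adds $cZ_U$ to $Z_V$.

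We work through $d=n-2,\ldots,0$. At the start of step $d$, the residual $f$ has degree at most $d$, its coefficients are multiples of $M$, and $\|f\|_{V',d}=O(L)$. Write $f=\sum c_UZ_U$ over the $d$-subsets $U$ of $V'$, with $\sum|c_U|=O(L)$. The sum $\sum c_U$ is the coefficient of $s^d$ in $f$, a multiple of $M$. So we can choose multiples $c_U'$ of $M$ with $\sum c_U'=\sum c_U$ and $c_U'-c_U=O(1)$. Add the integer $c_U'/\kappa_{V\setminus U}$ to $\xi_{V\setminus U}$ for each $U$. The new residual is
$$
f-\sum_U c_U'Z_U=\sum_U(c_U-c_U')Z_U .
$$
Its coefficients are multiples of $M$, its degree is less than $d$, and its norm $\|\cdot\|_{V',d}$ is $O(1)$. If $d\geq1$, then its norm $\|\cdot\|_{V',d-1}$ is $O(L)$ by part 1 of Claim \ref{claim-norm}, as the next step requires. If $d=0$, then it is zero.

Each coordinate is changed in at most one step, and then by $O(L)$. Also $|\xi_v|\leq L+2\sqrt\lambda\leq3L$. So $|\xi_S-\lambda a_S|=O(L)$ for all $S$, and this is at most $KL$ when $K$ is large.
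\end{proof}

\section{Building boards and graphs}\label{sec-build}

Theorems \ref{thm-rook} and \ref{thm-universal} have a common setup. Let $f$ be a monic $C_0$-spread integer polynomial of degree $n$, with zeros $-\rho_1>\cdots>-\rho_n$, and put $\omega=\rho_n-\rho_1$. Then $\omega^2\geq C_0\omega$, so $\omega\geq C_0$. With $K$ as in Lemma \ref{lem-prescribe}, set
$$
c=\lfloor\rho_1\rfloor,\quad g(s)=f(s-c),\quad L=2\omega,\quad\lambda=2^nKL,\quad\delta=\sqrt{C_0\omega}.
$$
The lemma applies to $g$ if $C_0\geq2^{n+1}K^2$. Moreover $\lambda=O(\omega)$ and $c\geq C_0\omega-1$. We will use the identity
\begin{equation}\label{eq-binom}
\sum_{S\supseteq T}(-1)^{|S\setminus T|}2^{n-|S|}=1 .
\end{equation}

\begin{proof} (Theorem \ref{thm-rook})
Apply Lemma \ref{lem-prescribe} with $H$ complete, $\varepsilon=0$, and $a_S=2^{n-|S|}$ for $|S|\geq2$. Put $\ell_v=c+\xi_v$, and put $\ell_S=\xi_S$ for $|S|\geq2$. By (\ref{eq-binom}), the numbers in (\ref{eq-columns}) satisfy $N_T\geq\lambda-2^nKL=0$ when $|T|\geq2$. When $|T|=1$ we have $N_T=c-O(\omega)$, which is non-negative if $C_0$ is large. So the $\ell_S$ come from a board $B$, and Claim \ref{claim-expand} gives $R_B(y)=g(y+c)=f(y)$.
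\end{proof}

\begin{proof} (Theorem \ref{thm-universal})
Let $F$ have $h\leq n/2$ vertices. Place it on $\{n-h,\ldots,n-1\}$, and make every other pair of vertices of $[n]$ an edge. Two distinct vertices of $F$ have sum greater than $n$, so the resulting graph $H$ is admissible.

Take $f=p_W$, and apply Lemma \ref{lem-prescribe} with $\varepsilon=1$ and $a_S=2^{n-|S|}-2^{n-1}$. Put $\ell_S=c+\xi_S$ for all $S$. If $T\neq V$, then terms independent of $S$ cancel in (\ref{eq-columns}), and (\ref{eq-binom}) gives $N_T\geq\lambda-2^nKL=0$. Also $N_V=c-O(\omega)\geq0$. So the $\ell_S$ come from a board $B$, with $b$ columns say. By Claim \ref{claim-expand},
$$
\chi_{G(H,B)}(q)=q^{\underline b}g(q-b+c)=q^{\underline b}p_W(q-b).
$$
Thus $G(H,B)$ represents $W$, and it contains $F$ as an induced subgraph.
\end{proof}

\section{The heat flow and the sufficient condition}\label{sec-suff}

We need four facts about real zeros. The first is classical in substance; the motion of zeros used in its proof is the one studied in \cite{CSV}.

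\begin{claim}\label{claim-gap}
If $h$ is monic of degree $n$ with only real zeros, and $t>0$, then the zeros of $E_th$ are real and differ pairwise by at least $2\sqrt{t/n}$.
\end{claim}

\begin{proof}
Since $E_t(sf)=(s-t\partial)E_tf$, we obtain $E_th$ from the constant $1$ by applying $s-\alpha-t\partial$ once for each zero $\alpha$ of $h$. Rolle's theorem, applied to $e^{-(s-\alpha)^2/2t}f$, shows that each such operator preserves the property of having only real simple zeros.

So the zeros $z_1<\cdots<z_n$ of $E_th$ are smooth functions of $t>0$. Differentiating the equation $(E_th)(z_i)=0$ gives $\dot z_i=\sum_{j\neq i}(z_i-z_j)^{-1}$. If $\gamma=z_{i+1}-z_i$ is a smallest gap, then
$$
\dot\gamma=\frac2\gamma-\sum_{j\neq i,i+1}\frac{\gamma}{(z_{i+1}-z_j)(z_i-z_j)}\geq\frac2\gamma\left(1-\sum_{k=1}^{n-2}\frac1{k(k+1)}\right)\geq\frac2{n\gamma}.
$$
Hence the square of the smallest gap grows at rate at least $4/n$.
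\end{proof}

The second fact is due to Heilmann and Lieb \cite{HL}.

\begin{claim}\label{claim-HL}
Let $\Phi_U$ be the expansion of weights that equal $s+\theta_v$ on singletons, $-c_{uv}$ on pairs, and $0$ on larger sets, where the $\theta_v$ are real and $c_{uv}\geq0$. Then $\Phi_U$ has only real zeros. Moreover $|\Phi_{U\setminus X}(s)/\Phi_U(s)|\leq(\im s)^{-|X|}$ for $X\subseteq U$ and $\im s>0$.
\end{claim}

\begin{proof}
We have $\Phi_U/\Phi_{U-v}=s+\theta_v-\sum_uc_{uv}\Phi_{U-v-u}/\Phi_{U-v}$. By induction on $|U|$, when $\im s>0$ this ratio is defined and has imaginary part at least $\im s$. Both statements follow.
\end{proof}

The third fact is Wick's formula.

\begin{claim}\label{claim-Wick}
If every weight $\psi_S$ has degree at most $1$, then $E_tZ_V$ is the expansion of the weights $\psi_S-t\sum\psi_A'\psi_{S\setminus A}'$. Here the sum is over the unordered partitions $\{A,S\setminus A\}$ of $S$ into two non-empty parts.
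\end{claim}

\begin{proof}
Applying $E_t$ to a product of polynomials $f_i$ of degree at most $1$ gives a sum over all ways of pairing off some of the factors, with each pair $f_if_j$ replaced by $-tf_i'f_j'$. Do this for each term of $Z_V$, and merge the paired blocks.
\end{proof}

These claims yield de Bruijn's bound \cite{deBruijn}:
\begin{equation}\label{eq-dB}
\Lambda\leq I^2\quad\mbox{if every zero $\alpha$ of $p_W$ has $|\im\alpha|\leq I$.}
\end{equation}
To see this, index the zeros by $V$ and match the non-real ones in conjugate pairs. Then $p_W$ is the expansion with weight $s-\operatorname{Re}\alpha_v$ on $\{v\}$, weight $(\im\alpha_v)^2$ on each matched pair, and weight $0$ elsewhere. After applying $E_{I^2}$ all pair weights are non-positive, and Claim \ref{claim-HL} applies.

\begin{claim}\label{claim-Rouche}
There is $\eta=\eta(n)>0$ with the following property. Let $f$ and $h$ be real monic polynomials of degree $n$, where the zeros of $h$ are real and differ pairwise by at least $4r>0$. Call $s$ a {\em test point} if $\im s\geq r/2$ and $s$ is at distance exactly $r$ from a zero of $h$. If $|f/h-1|\leq\eta$ at all test points, then $f$ has a real zero within $r$ of each zero of $h$.
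\end{claim}

\begin{proof}
Consider the circle of radius $r$ about a zero of $h$. On it $|h|$ varies by a factor of at most $(5/3)^n$. By equivalence of norms on polynomials of degree at most $n$, the maximum of $|f-h|$ on the circle is $O(1)$ times its maximum on the arc of test points. So $|f-h|<|h|$ on the circle if $\eta$ is small. By Rouch\'e's theorem $f$ has exactly one zero inside, and by symmetry that zero is real.
\end{proof}

\begin{proof} (Theorem \ref{thm-main}, part 1)
By Claims \ref{claim-expand} and \ref{claim-words}, it suffices to find a board with $R_B=\sigma_W$. If $n=1$ then $\sigma_W=y+\mu$, and we take one row with $\mu$ cells. So let $n\geq2$. Implied constants will not depend on $C$.

Put $\tau=\mu-\Lambda$ and $\Gamma=\Delta+\sqrt\mu$. We have $\mu\geq\tau\geq C\Theta\geq C$ and $\sqrt\mu\leq\mu^{2/3}\leq\Lambda^{2/3}+\tau^{2/3}$, so
\begin{equation}\label{eq-small}
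\Gamma+\mu^{2/3}=O(C^{-1/3}\tau).
\end{equation}
Let $h=E_\mu p_W=E_\tau E_\Lambda p_W$ and $r=\frac12\sqrt{\tau/n}$. By Claim \ref{claim-gap} the zeros of $h$ are real and at least $4r$ apart. The zeros of $p_W$ are within $\Delta$ of $-\mu$, so the coefficient of $s^{n-k}$ in $h(s-\mu)$ is $O(\Gamma^k)$. Hence the zeros of $h$ are within $O(\Gamma)$ of $-\mu$.

The operator $e^\partial-1$ is the forward difference. So for each fixed $y$, the number $\sigma_W(y)$ is the value at $0$ of $\exp(y(e^\partial-1))p_W$. Substituting $p_W=\exp(\mu\partial^2/2)h$, and using $e^{y\partial}$ to translate, we get
$$
\sigma_W(y)=\left[\exp\Big((y+\mu)\frac{\partial^2}2+y\sum_{k\geq3}\frac{\partial^k}{k!}\Big)h\right](y),
$$
where $y$ is held constant inside the exponential.

At a test point $y$ we have $|y+\mu|=O(\Gamma)$ and $|y|=O(\mu)$. We also have $|h^{(k)}(y)/h(y)|\leq\zeta^k$, where $\zeta=2n/r=O(\tau^{-1/2})$. By (\ref{eq-small}),
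$$
\left|\frac{\sigma_W(y)}{h(y)}-1\right|\leq\exp\left(O\Big(\frac\Gamma\tau+\frac\mu{\tau^{3/2}}\Big)\right)-1=O(C^{-1/3}).
$$
For large $C$, Claim \ref{claim-Rouche} shows that the zeros of $\sigma_W$ are real, differ pairwise by at least $2r=\sqrt{\tau/n}$, and lie within $O(\Gamma)$ of $-\mu$. Since $\Gamma=O(C^{-1/3}\tau)$ and $\tau\leq\mu$, the polynomial $\sigma_W$ is $C_0$-spread when $C$ is large. Theorem \ref{thm-rook} now supplies the board.
\end{proof}

\section{The necessary condition and sharpness}\label{sec-nec}

\subsection{Restrictions on a graphic operator}

Suppose that $G$ represents an operator $W$ of order $n\geq1$, with shift $b$, and put $m=S_W(n-1)$. Then $G$ has $n+b$ vertices and its complement $\overline G$ has $m$ edges. Since ${G\brace b-1}=0$, there is no matching of size $n+1$ in $\overline G$. Hence at most $2n$ vertices cover all the edges of $\overline G$.

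The next claim is an elementary case of the polymer method for chromatic roots \cite{Sokal}.

\begin{claim}\label{claim-zeros}
Every zero of $p_W$ is within $O(\sqrt{m+1})$ of the interval $[-m,0]$.
\end{claim}

\begin{proof}
After adding dominating vertices we may assume that $b\geq n$. Then $G=G(H,B)$, where $H$ has $2n$ vertices, $B$ has $b-n$ columns, and $0\leq\ell_S\leq m$ for all $S$. By (\ref{eq-rep}) and Claim \ref{claim-expand}, the expansion of the weights $\psi_S=\kappa_S(z+\ell_S)$ is $Z_V(z)=z^{\underline n}p_W(z-n)$.

Suppose that $z$ is at distance $d\geq1$ from $[-m,0]$. For $|S|\geq2$ we have
$$
\frac{|\psi_S(z)|}{\prod_{v\in S}|z+\ell_v|}=O\left(\frac1d+\frac m{d^2}\right).
$$
So if $d/\sqrt{m+1}$ is large enough, the partition into singletons outweighs all the other terms together, and $Z_V(z)\neq0$.
\end{proof}

\begin{claim}\label{claim-cover}
There is $A=A(n)$ such that if $S_W(0)>A(m+1)^{n-1}$, then $G=G(H,B)$ for some graph $H$ on $n$ vertices and some board $B$ with $b$ columns.
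\end{claim}

\begin{proof}
Let $U$ be the set of vertices with degree greater than $2n$ in $\overline G$. If $|U|\geq n$, choose $n$ of them. An edge of $\overline G$ avoiding the chosen vertices would extend greedily to a matching of size $n+1$. So the other vertices form a clique in $G$, as required.

Suppose instead that $|U|<n$. The graph $\overline G-U$ has maximum degree at most $2n$ and a vertex cover of size at most $2n$, so it has $O(1)$ edges. Let $U^+$ consist of $U$ and the ends of these edges. A vertex outside $U^+$ can share an independent set of $G$ only with vertices of $U$. A partition into independent sets is therefore determined by its restriction to $U^+$, together with a choice, for each $u\in U$, of at most one $\overline G$-neighbor outside $U^+$. So there are only $O((m+1)^{n-1})$ partitions, a contradiction for large $A$.
\end{proof}

\begin{proof} (Theorem \ref{thm-main}, part 2)
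Recall that $m=n\mu+\binom n2\geq0$. Claim \ref{claim-zeros} and (\ref{eq-dB}) give $\Lambda+\Delta=O(m+1)=O(\mu+n)$, which is the second inequality.

The first inequality is trivial for $n=1$, so let $n\geq2$. We choose a large constant $C_2$, and then a constant $C_1$ that is large in terms of $C_2$. Implied constants depend on neither. If $\mu\leq C_1(\Delta+1)$, then $\Lambda=O(C_1\Theta)$ and $\mu\geq-n/2$, and we are done. So assume that $\mu>C_1(\Delta+1)$.

Now $S_W(0)=|p_W(0)|\geq(\mu/2)^n$ and $m+1=O(\mu)$, so Claim \ref{claim-cover} applies. In the variable $s=z+\mu$, the symbol $p=p_W$ is therefore the expansion, on a set $V$ of size $n$, of the weights $\kappa_S(s+\ell_S-\mu)$. Here $0\leq\ell_S=O(\mu)$. Put $\theta_v=\ell_v-\mu$. The coefficient of $s^{n-1}$ in $p$ is zero, so $\sum_v\theta_v=|E(H)|$. The next coefficient is then
\begin{equation}\label{eq-coeff}
[s^{n-2}]p=-\frac12\sum_v\theta_v^2+\sum_{e\in E(H)}(\mu-\ell_e)+O\big(1+\max_v|\theta_v|\big).
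\end{equation}
The left side is $O(\Delta^2)$, and the last two terms on the right are $O(\mu)$. Hence $\theta_v=O(\Gamma)$, where again $\Gamma=\Delta+\sqrt\mu$.

Let $\tau=C_2(\mu^{2/3}+\Delta)$ and $t=\mu+\tau$. Our choice of $C_1$ ensures that $\tau\leq\mu$. By Claim \ref{claim-Wick}, $E_tp$ is the expansion of the following weights:
\begin{itemize}
\item $s+\theta_v$ on the singleton $\{v\}$;
\item $-c_e+\kappa_es$ on a pair $e$, where $c_e=\tau+\ell_e$ if $e\in E(H)$ and $c_e=t$ otherwise;
\item a weight of size $O(|s|+\mu)$ on each larger set.
\end{itemize}
In all cases $\tau\leq c_e=O(\mu)$. Let $\Phi_U$ be the expansion in Claim \ref{claim-HL} with these $\theta_v$ and $c_e$. By Claim \ref{claim-Wick}, $\Phi_V$ is the image under $E_\tau$ of the corresponding expansion with $c_e-\tau$ in place of $c_e$, and that polynomial has only real zeros. So the zeros of $\Phi_V$ are at least $4r$ apart, where $r=\frac12\sqrt{\tau/n}$. The coefficient of $s^{n-k}$ in $\Phi_V$ is $O(\Gamma^k)$, so these zeros are $O(\Gamma)$.

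Let $\beta_S$ be the weight of $S$ in $E_tp$ minus its weight in $\Phi_V$. Then
$$
E_tp=\sum_{\mathcal F}\Phi_{V\setminus\bigcup\mathcal F}\prod_{S\in\mathcal F}\beta_S,
$$
where $\mathcal F$ runs over the families of disjoint sets of size at least $2$. At a test point for $\Phi_V$ we have $|s|=O(\Gamma)$. So $|\beta_S|(r/2)^{-|S|}$ is $O(\Gamma/\tau)$ for pairs and $O(\mu/\tau^{3/2})$ for larger sets. Both quantities are $O(1/C_2)$, and Claim \ref{claim-HL} gives $|E_tp/\Phi_V-1|=O(1/C_2)$ at every test point.

By Claim \ref{claim-Rouche}, $E_tp$ has only real zeros. Thus $\Lambda\leq\mu+C_2(\mu^{2/3}+\Delta)$. If $\mu\geq\Lambda$ there is nothing to prove, and otherwise this gives $\Lambda\leq\mu+C_2\Theta$.
\end{proof}

\subsection{Counting graphic sequences}

\begin{proof} (Corollary \ref{cor-count})
A partition of $G$ into $|V(G)|-j$ independent sets is determined by $j$ edges of $\overline G$, namely those of a spanning tree in each class. So $0\leq S_W(n-j)\leq\binom mj$, and there are at most $\prod_{j=2}^nm^j=m^{\binom{n+1}2-1}$ sequences.

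For the lower bound, fix positive reals $\rho_1<\cdots<\rho_n$ with sum $1$ and with $\rho_1>2C_0(\rho_n-\rho_1)$. Suppose that the coefficients of a real monic polynomial $f$ of degree $n$ are within a small enough constant of those of $\prod(y+\rho_i)$. Then $m^nf(y/m)$ is $C_0$-spread for all large $m$, uniformly in $f$. The number of integer polynomials of this form whose $y^{n-1}$ coefficient is $m$ is at least a positive constant times $\prod_{j=2}^nm^j$. By Theorem \ref{thm-rook} and Claim \ref{claim-expand}, each is the Stirling polynomial of a graphic operator.

Finally, the symbol of a word has integer zeros. These are $O(m)$ by Claim \ref{claim-zeros}, and their sum is determined by $m$. This leaves $O(m^{n-1})$ possibilities.
\end{proof}

\subsection{The extremal examples}

\begin{proof} (Theorem \ref{thm-sharp})
For part 1 take $\sigma_W=(y+d)^3$, which is $R_B$ for a board with three rows of $d$ cells and no shared columns. With $s=z+d-1$, the symbol is $s^3+(3d-1)s+d$. So $\mu=d-1$ and $\Delta=O(\sqrt d)$. The cubic $E_tp_W=s^3+(3d-1-3t)s+d$ has only real zeros exactly when $4(3t-3d+1)^3\geq27d^2$. Hence $\Lambda=d-\frac13+(d/2)^{2/3}$.

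For part 2 let $d$ be a large integer, let $\tau=\lfloor d^{2/3}/2\rfloor$, and take $p_W=s^3+3ds$ with $s=z+d+\tau$. Then $\Lambda=d$, $\mu=d+\tau$ and $\Delta=2\sqrt{3d}$. With $u=y+d+\tau+1$, direct expansion gives
$$
\sigma_W=u^3-(3\tau+2)u-(d-2\tau-1).
$$
This has non-real zeros, since $4(3\tau+2)^3\sim27d^2/2$. Suppose that $W$ were graphic. Then $\mu>C_1(\Delta+1)$, so the representing graph is $G(H,B)$ with $H$ on three vertices, and (\ref{eq-coeff}) gives $3d\leq|E(H)|\mu+O(1)$. This forces $H$ to be a triangle, so $\sigma_W=R_B$ by Claim \ref{claim-expand}. But $R_B$ has only real zeros \cite{HL,Nijenhuis}, a contradiction.

For part 3, the first operator has Stirling polynomial $(y+d)(y+3d)$, which comes from two rows with no shared columns. The second has symbol $z^2+(4d-1)z+3d^2+1$, so $\Lambda=0$, $\mu=2d-\frac12$ and $\Delta^2=4d^2-8d-3$. Suppose that it is graphic. By Claim \ref{claim-cover} it is represented by some $G(H,B)$ with $V(H)=\{1,2\}$, where we may take $\ell_1\leq\ell_2$.

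If $1$ and $2$ are adjacent, then $4d=\ell_1+\ell_2$ and $S_W(0)=\ell_1\ell_2-\ell_{\{1,2\}}$. Otherwise $4d=\ell_1+\ell_2+1$ and $S_W(0)=\ell_1\ell_2$. In both cases $\ell_1\leq2d$ and
$$
\ell_1(4d-\ell_1-1)\leq S_W(0)\leq\ell_1(4d-\ell_1).
$$
So $S_W(0)\leq3d^2$ if $\ell_1\leq d$, and $S_W(0)\geq3d^2+d-2$ if $\ell_1>d$. For $d>3$, neither is compatible with $S_W(0)=3d^2+1$.
\end{proof}

\end{document}
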